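\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.6cm,bottom=2.6cm]{geometry}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FP}{\mathrm{FP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Thurston norm, polytopes and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a torsion-free group of type $\FP_k(\QQ)$ for which the Strong Atiyah Conjecture holds and $b_k^{(2)}(G)=0$. Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta showed that the $k$-th $L^2$-Betti numbers of the kernels of the epimorphisms $G\to\ZZ$ are the values of a seminorm dual to an integral polytope.

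We give a short proof of their theorem. The triangle inequality is obtained by estimating, from above and from below, the dimension of a vector space whose generators are indexed by the lattice points of a large triangle. Unlike the earlier proofs, the argument uses neither Dieudonn\'e determinants nor Kielak's single polytope theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable $3$-manifold. Thurston \cite{Thu86} measured a class $\phi\in H^1(M;\ZZ)$ by the least complexity $\|\phi\|_T$ of a surface dual to it, and showed that this gives a seminorm whose dual ball is an integral polytope. Suppose that $M$ is irreducible, that $\partial M$ is empty or toroidal and that $\pi_1(M)$ is infinite. Then, by work of Friedl and L\"uck \cite{FL19}, every epimorphism $\phi\colon\pi_1(M)\to\ZZ$ satisfies
\[
\|\phi\|_T=b_1^{(2)}(\ker\phi).
\]

The right-hand side makes sense for any finitely generated group $G$ and in any degree $k$. Given $0\neq\phi\in H^1(G;\QQ)$, let $\alpha_\phi$ be the positive generator of $\phi(G)$. We define the \emph{$k$-th Thurston map} by
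\[
\|\phi\|_k:=\alpha_\phi\,b_k^{(2)}(\ker\phi),\qquad \|0\|_k:=0.
\]
Clearly $\|c\phi\|_k=|c|\,\|\phi\|_k$ for $0\ne c\in\QQ$, and the difficulty is to prove subadditivity. Call a polytope $P\subset H_1(G;\RR)$ \emph{symmetric} if $P=-P$, and \emph{integral} if its vertices come from $H_1(G;\ZZ)$. Our aim is a new proof of the following result of Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta, which was motivated by a conjecture of Friedl, L\"uck and Tillmann \cite[Conjecture~6.7]{FLT19}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{JKS26}}]\label{main}
Let $k\geq1$. Suppose that $G$ is torsion-free, is of type $\FP_k(\QQ)$, satisfies the Strong Atiyah Conjecture over $\QQ$ and has $b_k^{(2)}(G)=0$. Then $\|\cdot\|_k$ is finite and subadditive, and for some symmetric integral polytope $P\subset H_1(G;\RR)$ we have
\[
\|\phi\|_k=\max_{x\in P}\phi(x)\qquad\text{for all }\phi\in H^1(G;\QQ).
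\]
In particular, this maximum equals $b_k^{(2)}(\ker\phi)$ whenever $\phi$ maps $G$ onto $\ZZ$.
\end{theorem}

For $k=1$ the finiteness hypothesis just says that $G$ is finitely generated.

We know of two earlier proofs. Both rest on Kielak's single polytope theorem \cite[Theorem~3.14]{Kie20}, which concerns the Newton polytope of the Dieudonn\'e determinant of a square matrix over a crossed product $E*\ZZ^n$, where $E$ is a division ring. The homology modules that arise need not have square presentations, so further work is required to apply it. In \cite[Section~4]{JKS26}, a polytope class is attached to a module by means of Quillen's localization sequence and Moody's induction theorem, and a bound on projective dimension then yields a square presentation of a suitable quotient. Chen \cite[Section~3]{Che26} works instead with greatest common right divisors of matrices, and compares their Newton polytopes by an inequality for Minkowski summands of polygons.

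We replace all of this, Kielak's theorem included, by a direct proof of the next statement. For a module $N$ over a crossed product $E*A$ and a subgroup $B\leq A$, write $\rk_BN$ for the rank of $N$ over $E*B$.

\begin{theorem}\label{triangle}
Let $E$ be a division ring, $A$ a free abelian group with basis $\{y,z\}$, and $N$ a module over a crossed product $E*A$. If $\rk_AN=0$, then
\[
\rk_{\langle y+z\rangle}N\;\leq\;\rk_{\langle y\rangle}N+\rk_{\langle z\rangle}N.
\]
\end{theorem}

The idea is as follows. Translate finitely many elements of $N$ by all lattice points of a triangle whose sides are $ry$, $rz$ and $r(y+z)$. Each element is killed by a non-zero polynomial, and division by these polynomials shows that the translates lying near the first two sides already span all the others. So the span has dimension at most $r(\rk_{\langle y\rangle}N+\rk_{\langle z\rangle}N)+O(1)$. For a suitable choice of the elements, the third side alone contributes $r\cdot\rk_{\langle y+z\rangle}N$.

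Several ideas are borrowed. The passage from $G$ to a module over a crossed product and the restriction to rank two follow \cite{JKS26}, although we use no result of that paper. Reduction by leading terms is the usual method for bounding Hilbert functions, and the description of rank as a growth rate is familiar from algebraic entropy \cite{GS12}. Theorem~\ref{triangle} is a linear analogue of the convexity of directional entropy for $\ZZ^2$-actions, where one argues similarly that one region of the lattice determines another; see \cite{Mil88,BL97,FK20}. As in \cite{Che26}, the polytope comes from Thurston's theorem on integer-valued seminorms, which we reprove. The argument does not recover the finer, non-symmetrized polytopes of \cite{Kie20,Che26}, and we do not treat the results of \cite{JKS26} on splitting complexity.

\smallskip

Section~\ref{sec:prelims} recalls the standard facts that we take from the literature and expresses $L^2$-Betti numbers as ranks. In Section~\ref{sec:convexity} we prove Theorem~\ref{triangle}, then Thurston's theorem, and finally Theorem~\ref{main}.

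\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

All groups are countable, and modules and vector spaces are left ones. We put $\NN=\{0,1,2,\dots\}$. Dimensions and ranks take values in $\NN\cup\{\infty\}$.

\subsection{Crossed products}

Let $E$ be a division ring and $A$ a free abelian group of finite rank, written additively. A \emph{crossed product} $E*A$ is a ring $\bigoplus_{y\in A}Eu_y$, where the $u_y$ are units such that
\[
u_0=1,\qquad u_yE=Eu_y,\qquad u_yu_z\in E^\times u_{y+z}.
\]
If $V$ is an $E$-subspace of an $E*A$-module, then $u_yV$ is an $E$-subspace of the same dimension.

Each subgroup $B\leq A$ gives a subring $E*B$. For $y\neq0$, the ring $E*\langle y\rangle$ is a skew Laurent polynomial ring in $u_y$. In general $E*B$ is an iterated skew Laurent polynomial ring, hence a Noetherian domain. It therefore has an Ore division ring of fractions $Q$, which is flat over it \cite[Chapters~1 and~2]{MR01}. For an $E*A$-module $N$ we set
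\[
\rk_BN:=\dim_Q\bigl(Q\otimes_{E*B}N\bigr).
\]
This is the supremum of the sizes of the finite $E*B$-linearly independent families in $N$. In particular, $\rk_BN=0$ means that every element of $N$ is killed by a non-zero element of $E*B$.

\subsection{\texorpdfstring{$L^2$}{L2}-Betti numbers}

A torsion-free group $G$ satisfies the \emph{Strong Atiyah Conjecture over $\QQ$} if the kernel of every operator $\ell^2(G)^m\to\ell^2(G)^n$ given by a matrix over $\QQ G$ has integral von Neumann dimension. By Linnell's theorem \cite{Lin93}, the division closure $\DD(G)$ of $\QQ G$ in the algebra of affiliated operators is then a division ring. For $L\leq G$, let $\DD(L)$ be the division subring of $\DD(G)$ generated by $\QQ L$. We need the following standard properties; see \cite[Chapter~10]{Lue02} and \cite[Section~3]{FL19} for (i), \cite[Section~4]{Lin06} for (ii), and \cite[Theorem~6.54]{Lue02} for (iii).

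\begin{proposition}\label{standard}
Let $G$ be as above and let $L\leq G$.
\begin{enumerate}
\item We have $b_k^{(2)}(L)=\dim_{\DD(L)}H_k(L;\DD(L))$.
\item Elements of $G$ from distinct cosets $Lg$ are left linearly independent over $\DD(L)$.
\item If $L'$ has finite index in $L$, then $b_k^{(2)}(L')=|L:L'|\,b_k^{(2)}(L)$.
\end{enumerate}
\end{proposition}

It follows that a single module records the Betti numbers of all the subgroups that we have to compare.

\begin{lemma}\label{ranks}
Let $G$ be as above, let $U$ be a normal subgroup with $A=G/U$ free abelian of finite rank, and put $E=\DD(U)$. There are a crossed product $S=E*A$ and an $S$-module $N$ such that
\[
b_k^{(2)}(L)=\rk_{L/U}N\qquad\text{whenever }U\leq L\leq G.
\]
If $G$ is of type $\FP_k(\QQ)$, then $N$ is finitely generated.
\end{lemma}

\begin{proof}
Conjugation by $G$ preserves $E$. So, by Proposition~\ref{standard}(ii), the subring $S$ of $\DD(G)$ generated by $E$ and $G$ is a crossed product $E*A$. Take a projective resolution $C_*$ of the trivial $\QQ G$-module $\QQ$ and put
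\[
N=H_k(S\otimes_{\QQ G}C_*).
\]
If $G$ is of type $\FP_k(\QQ)$, we may take $C_k$ finitely generated. Then $N$ is finitely generated because $S$ is Noetherian.

Let $R=E*(L/U)$. Since $\QQ L\subseteq R\subseteq\DD(L)$, the Ore division ring of fractions of $R$ is $\DD(L)$. A set of representatives of the cosets $Lg$ is a basis both of $\QQ G$ over $\QQ L$ and of $S$ over $R$. Hence $S\cong R\otimes_{\QQ L}\QQ G$ as $(R,\QQ G)$-bimodules, and $N\cong H_k(R\otimes_{\QQ L}C_*)$ as $R$-modules. As $C_*$ is also a projective resolution over $\QQ L$, flatness gives
\[
\DD(L)\otimes_RN\cong H_k(\DD(L)\otimes_{\QQ L}C_*)=H_k(L;\DD(L)).
\]
Now apply Proposition~\ref{standard}(i).
\end{proof}

\section{Convexity of the Thurston maps}\label{sec:convexity}

\subsection{The triangle inequality for a module}

We first bound the growth of a subspace that is translated along a line.

\begin{lemma}\label{line}
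Let $N$ be a module of finite rank $p$ over $R=E*\ZZ$, and put $a=u_1$. For each finite-dimensional $E$-subspace $V\subseteq N$ there is a constant $C$ such that
\[
\dim_E\sum_{i=0}^{r}a^iV\leq pr+C\qquad\text{for all }r\in\NN.
\]
In particular, if $N$ is finitely generated and $p=0$, then $\dim_EN$ is finite.
\end{lemma}

\begin{proof}
Number a basis $v_1,\dots,v_n$ of $V$ so that $v_1,\dots,v_m$ is a maximal $R$-linearly independent subfamily. Then $m\leq p$, and for every $l>m$ there is a relation
\[
f_lv_l=\sum_{j\leq m}g_{lj}v_j,\qquad f_l,g_{lj}\in R,\quad f_l\neq0.
\]
After multiplying on the left by a power of $a$, we may assume that all $f_l$ and $g_{lj}$ are polynomials in $a$. Let $w\in\NN$ bound their degrees.

For $l>m$ and $0\leq i\leq r$, division with remainder gives $a^i=hf_l+h'$, where $h$ and $h'$ are polynomials of degrees at most $r$ and $w$, respectively. Thus
\[
a^iv_l=\sum_{j\leq m}hg_{lj}v_j+h'v_l.
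\]
So $\sum_{i=0}^ra^iV$ lies in the span of the elements $a^sv_j$ with $j\leq m$ and $0\leq s\leq r+w$, together with the elements $a^sv_l$ with $l>m$ and $0\leq s\leq w$. This list has $mr+n(w+1)$ entries, which proves the bound.

For the last assertion, choose $V$ generating $N$. Then $N$ is the increasing union of the subspaces $a^{-r}\sum_{i=0}^{2r}a^iV$, all of dimension at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangle}]
We may assume that $p=\rk_{\langle y\rangle}N$ and $q=\rk_{\langle z\rangle}N$ are finite. Let $v_1,\dots,v_d\in N$ be linearly independent over $E*\langle y+z\rangle$. We must show that $d\leq p+q$.

Put $a=u_y$ and $b=u_{-z}$. The monomials $a^ib^j$, with $(i,j)\in\ZZ^2$, form an $E$-basis of $E*A$. Up to a factor in $E^\times$, they multiply by adding exponents. For $r\in\NN$ consider
\[
W_r:=\operatorname{span}_E\{\,a^ib^jv_l\mid i,j\geq0,\ i+j\leq r,\ 1\leq l\leq d\,\}.
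\]
Since $b^{-r}a^ib^{r-i}\in E^\times u_{i(y+z)}$, the subspace $b^{-r}W_r$ contains the elements $u_{i(y+z)}v_l$ for $0\leq i\leq r$ and $1\leq l\leq d$. These are $E$-linearly independent by the choice of the $v_l$. Therefore
\begin{equation}\label{lower}
\dim_EW_r\geq d(r+1).
\end{equation}

\begin{claim}\label{twosides}
There is $w\in\NN$ such that, for every $r\in\NN$,
\[
W_r\subseteq\sum_{i=0}^ra^iW_w+\sum_{j=0}^rb^jW_w.
\]
\end{claim}

\begin{proof}
Order the pairs $(i,j)\in\NN^2$ by the value of $i+j$, breaking ties by the value of $i$. This is a well-order, and it is preserved by translations.

As $\rk_AN=0$, each $v_l$ is killed by some non-zero $f_l\in E*A$. Multiplying on the left by a monomial, we may assume that all exponents of $f_l$ lie in $\NN^2$. Let $(i_l,j_l)$ be the largest of them, and choose $w$ with $i_l,j_l\leq w$ for all $l$.

Suppose that $i,j\geq w$. The element $a^{i-i_l}b^{j-j_l}f_l$ kills $v_l$, its exponents lie in $\NN^2$, and the largest one is $(i,j)$. Dividing by the leading coefficient, we express $a^ib^jv_l$ as an $E$-linear combination of elements $a^{i'}b^{j'}v_l$ with $(i',j')\in\NN^2$ smaller than $(i,j)$. In particular, $i'+j'\leq i+j$.

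By induction along the order, $W_r$ is thus spanned by those of its generators $a^ib^jv_l$ for which $j<w$ or $i<w$. Such a generator lies in $a^iW_w$ in the first case and in $b^jW_w$ in the second.
\end{proof}

Apply Lemma~\ref{line} to $V=W_w$, once over $E*\langle y\rangle$ and once over $E*\langle -z\rangle$. Together with \eqref{lower} and Claim~\ref{twosides}, this gives a constant $C$ such that
\[
d(r+1)\leq\dim_EW_r\leq(p+q)r+C\qquad\text{for all }r\in\NN.
\]
Hence $d\leq p+q$.
\end{proof}

\subsection{Polytopes}

The next lemma is due to Thurston \cite[Theorem~2]{Thu86}; see also \cite{dlS16}. For completeness we prove it, by carrying out on a lattice the classical construction of a subgradient through repeated directional derivatives \cite[Section~3.1]{BL06}.

\begin{lemma}\label{polytope}
Let $H$ be a free abelian group of finite rank and $\Lambda=\Hom(H,\ZZ)$. Let $\nu\colon\Lambda\to\ZZ$ be subadditive, with $\nu(m\phi)=|m|\,\nu(\phi)$ for all $m\in\ZZ$ and $\phi\in\Lambda$. Then the set
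\[
F=\{\,x\in H\mid\psi(x)\leq\nu(\psi)\text{ for all }\psi\in\Lambda\,\}
\]
is finite and symmetric, and $\nu(\phi)=\max_{x\in F}\phi(x)$ for every $\phi\in\Lambda$.
\end{lemma}

\begin{proof}
Fix a basis $\epsilon_1,\dots,\epsilon_n$ of $\Lambda$. The set $F$ is symmetric because $\nu$ is even, and finite because $|\epsilon_i(x)|\leq\nu(\epsilon_i)$ on $F$. Given $\phi\in\Lambda$, it remains to find $x\in F$ with $\phi(x)=\nu(\phi)$.

Call $f\colon\Lambda\to\ZZ$ \emph{sublinear} if it is subadditive and $f(m\psi)=mf(\psi)$ for all $m\in\NN$. Note that then $f(\psi)+f(-\psi)\geq0$. For such an $f$ and a fixed $\chi\in\Lambda$, consider the integers
\[
s_m(\psi)=f(m\chi+\psi)-mf(\chi),\qquad m\in\NN.
\]
They start at $f(\psi)$, and by subadditivity they are non-increasing and at least $-f(-\psi)$. Let $\partial_\chi f(\psi)$ be their eventual value. The function $\partial_\chi f$ is again sublinear, because $s_{2m}(\psi+\psi')\leq s_m(\psi)+s_m(\psi')$, $s_{lm}(l\psi)=l\,s_m(\psi)$ and $s_m(0)=0$. Moreover,
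\[
\partial_\chi f\leq f\qquad\text{and}\qquad\partial_\chi f(\pm\chi)=\pm f(\chi).
\]
Every sublinear $g\leq\partial_\chi f$ also satisfies $g(\pm\chi)=\pm f(\chi)$, since $g(\chi)+g(-\chi)\geq0$.

Consequently, $g=\partial_{\epsilon_n}\cdots\partial_{\epsilon_1}\partial_\phi\nu$ is a sublinear function with
\[
g\leq\nu,\qquad g(\phi)=\nu(\phi),\qquad g(-\epsilon_i)=-g(\epsilon_i)\quad(1\leq i\leq n).
\]
Define $x\in H$ by $\epsilon_i(x)=g(\epsilon_i)$. Expanding $\psi\in\Lambda$ in the basis, we get $g(\psi)\leq\psi(x)$ from sublinearity. Applying this to $-\psi$ gives $g(\psi)\geq-g(-\psi)\geq\psi(x)$. So $g(\psi)=\psi(x)$ for all $\psi$, whence $x\in F$ and $\phi(x)=\nu(\phi)$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem 1.1}}

Since $k\geq1$, the group $G$ is finitely generated. Let $H$ be the quotient of $H_1(G;\ZZ)$ by its torsion subgroup. We check the hypotheses of Lemma~\ref{polytope} for the restriction of $\|\cdot\|_k$ to $\Hom(H,\ZZ)=H^1(G;\ZZ)$.

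Let $0\neq\phi\in H^1(G;\ZZ)$. Lemma~\ref{ranks} with $U=\ker\phi$ provides a finitely generated module over $E*\ZZ$ whose rank is $b_k^{(2)}(G)=0$ and whose $E$-dimension is $b_k^{(2)}(\ker\phi)$. By Lemma~\ref{line} this dimension is finite. Hence $\|\phi\|_k\in\NN$.

Homogeneity is clear from the definition, and it implies subadditivity for linearly dependent characters. So let $\phi_1,\phi_2\in H^1(G;\ZZ)$ be linearly independent. Put $U=\ker\phi_1\cap\ker\phi_2$, identify $A=G/U$ with $\ZZ^2$, and let $N$ be the $E*A$-module given by Lemma~\ref{ranks}.

Every character $\phi\colon G\to\ZZ$ vanishing on $U$ is given on $A$ by $\det(z_\phi,\,\cdot\,)$ for a unique $z_\phi\in A$, and the map $\phi\mapsto z_\phi$ is additive and injective. If $\phi\neq0$, then $\alpha_\phi$ is the greatest common divisor of the coordinates of $z_\phi$. Thus $\langle z_\phi\rangle$ has index $\alpha_\phi$ in $(\ker\phi)/U$, and Lemma~\ref{ranks} and Proposition~\ref{standard}(iii) give
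\[
\rk_{\langle z_\phi\rangle}N=\alpha_\phi\,b_k^{(2)}(\ker\phi)=\|\phi\|_k.
\]
The elements $y=z_{\phi_1}$ and $z=z_{\phi_2}$ form a basis of a subgroup $B$ of finite index in $A$. By the same two results, $\rk_BN=|A:B|\,b_k^{(2)}(G)=0$. We may therefore apply Theorem~\ref{triangle} to $N$ as an $E*B$-module, and we obtain
\[
\|\phi_1+\phi_2\|_k=\rk_{\langle y+z\rangle}N\leq\rk_{\langle y\rangle}N+\rk_{\langle z\rangle}N=\|\phi_1\|_k+\|\phi_2\|_k.
\]

Let $P\subset\RR\otimes H=H_1(G;\RR)$ be the convex hull of the finite set $F$ from Lemma~\ref{polytope}. It is a symmetric integral polytope, and $\|\phi\|_k=\max_{x\in P}\phi(x)$ for all $\phi\in H^1(G;\ZZ)$. By homogeneity the equality holds on $H^1(G;\QQ)$. Its right-hand side is a seminorm on $H^1(G;\RR)$, so $\|\cdot\|_k$ is finite and subadditive on $H^1(G;\QQ)$.\qed

\begin{remark}
Division by leading coefficients is possible because $E$ is a division ring. This, and the integrality of the ranks, is what the Strong Atiyah Conjecture provides. Beyond finite generation of $G$, the hypothesis $\FP_k(\QQ)$ serves only to make $\|\cdot\|_k$ finite, since Theorem~\ref{triangle} holds for modules that are not finitely generated.
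\end{remark}

\end{document}
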